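\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bd}{\partial}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}

\title{Strong transitivity on masures and at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group $G$ act on a thick masure $\Delta$, strongly transitively on the twin building at infinity. Ciobotaru, M\"uhlherr and Rousseau proved that $G$ is strongly transitive on $\Delta$ if it contains a strongly regular hyperbolic element and satisfies a topological condition (Top). We show that the first hypothesis is superfluous unless the Coxeter diagram has a component of type $A_n$ or $\widetilde A_n$, and we obtain a necessary and sufficient criterion in all types. If $\Delta$ is locally complete, both hypotheses are superfluous. We then construct locally finite examples showing that the types $A_n$ and $\widetilde A_n$ are true exceptions and that, in general, (Top) cannot be omitted in any type.
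\end{abstract}

\section{Introduction}

For a Kac--Moody group over a valued field, the role of the Bruhat--Tits building is played by the masure of Gaussent and Rousseau \cite{GR,Rou11,Rou16}. A masure $\Delta$ is a union of affine apartments, and its boundary $\bd\Delta$ is a twin building. When the Weyl group is finite one recovers affine buildings and their spherical buildings at infinity. A strongly transitive action on a thick masure is also strongly transitive at infinity \cite[Proposition 4.9]{CMR}. This paper is about the converse.

For affine buildings with their complete apartment system, the converse was proved by Caprace and Ciobotaru \cite{CC} for closed groups and locally finite buildings, and then in general by Kramer and Schillewaert \cite{KS}. The latter point out that they have no result for smaller apartment systems. For masures, the strongest result known to us is due to Ciobotaru, M\"uhlherr and Rousseau \cite{CMR}, who extend \cite{CR}. It uses the cone topology on the chambers of $\bd\Delta$ and the following condition.

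\begin{definition}[{\cite[Definition 1.6]{CMR}}]
For an ideal chamber $c$, let $G_c^0$ be the group of elements of $G$ fixing $c$ and some point of $\Delta$. The group $G$ satisfies \textbf{Condition (Top)} if, for every $c$, the $G_c^0$-orbits are closed in the set $c^{op}$ of chambers opposite $c$.
\end{definition}

By \cite[Theorem 1.7]{CMR}, the converse holds for vectorially Weyl groups that satisfy (Top) and contain a strongly regular hyperbolic element. We have two goals: to remove these hypotheses where this is possible, and to show that it is impossible elsewhere.

\subsection{Criteria for strong transitivity}

Let $(\alpha_i)_{i\in I}$ be the simple roots. As in \cite[Section 2.2]{CMR}, the roots of a semi-discrete masure are normalized so that the walls are the hyperplanes $\alpha=k$ with $k\in\Z$.

\begin{definition}
A connected component $J\subset I$ of the Dynkin diagram is \textbf{exceptional} if it is of type $A_n$ or $A_n^{(1)}$ with $n\geq1$. If $\Delta$ is not semi-discrete, we also call exceptional all components of rank two with infinite Weyl group.

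We say that $G$ \textbf{translates along $J$} if some element of $G$ induces on some apartment a translation whose vector is not killed by all the $\alpha_j$, $j\in J$.
\end{definition}

Thus the Coxeter type of an exceptional component is always $A_n$ or $\widetilde A_n$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a thick masure and let $G$ be a group of vectorially Weyl automorphisms of $\Delta$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is strongly transitive on $\Delta$;
\item $G$ is strongly transitive on $\bd\Delta$, satisfies (Top), and translates along every exceptional component.
\end{enumerate}
\end{theorem}

\begin{corollary}
If there is no exceptional component, then $G$ is strongly transitive on $\Delta$ if and only if it is strongly transitive on $\bd\Delta$ and satisfies (Top).
\end{corollary}

A group containing a strongly regular hyperbolic element translates along every component, so Theorem~\ref{thm:main} contains \cite[Theorem 1.7]{CMR}. It also applies to loop groups, which may have no such element \cite[Remark 5.3]{CMR}. Affine factors are excluded for this reason from the characterization in \cite[Corollary 1.8]{CMR}.

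In two important situations nothing has to be assumed about $G$ beyond strong transitivity at infinity.

\begin{theorem}\label{thm:complete}
Let $\Delta$ and $G$ be as in Theorem~\ref{thm:main}. Assume that either
\begin{enumerate}[(a)]
\item $\Delta$ is locally complete, or
\item $\Delta$ is the masure of a split Kac--Moody group $\bG$ over a valued field $K$, not necessarily complete, and $G\leq\bG(K)$.
\end{enumerate}
Then $G$ is strongly transitive on $\Delta$ if and only if it is strongly transitive on $\bd\Delta$.
\end{theorem}

Part (a) extends \cite[Theorem A]{KS} to masures, and its proof adapts the arguments of that paper.

\subsection{Sharpness}

The unconditional converse fails for trees \cite[Remark 1.4]{CMR}. One might hope that it holds in higher rank, at least for locally finite masures. It does not.

\begin{theorem}\label{thm:sharp}
In each of the following cases there are a thick, locally finite masure $\Delta$ and a group $G$ of vectorially Weyl automorphisms that is strongly transitive on $\bd\Delta$ but not on $\Delta$:
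\begin{enumerate}[(a)]
\item the generalized Cartan matrix is arbitrarily prescribed, and $G$ contains a strongly regular hyperbolic element;
\item the type is any prescribed $A_n$ or $A_n^{(1)}$, $n\geq1$, and $G$ satisfies (Top).
\end{enumerate}
\end{theorem}

\begin{remark}
So (Top) cannot be dropped from Theorem~\ref{thm:main} in any type. The list of exceptional Coxeter diagrams is exact, and for semi-discrete masures so is the list of exceptional Cartan matrices. We do not decide whether the additional rank two matrices, allowed when $\Delta$ is not semi-discrete, really give exceptions.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{s:masures} collects the facts about masures that we use. Section~\ref{s:stab} reduces strong transitivity to a question about trees and proves Theorem~\ref{thm:complete}. Section~\ref{s:without} contains the main new argument. If $G$ does not translate along a component, each corresponding wall tree has a fixed end, and we compare these ends on two-parameter families of apartments. In Section~\ref{s:proof} this comparison forces the diagram to be a path or a cycle, which gives Theorem~\ref{thm:main}. The examples are constructed in Section~\ref{s:examples}.

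\section{Masures}\label{s:masures}

We use the definitions of \cite[Sections 2--4]{CMR}, and refer to \cite{AB} for twin buildings. The model apartment $\A$ is an affine space under $V$, and we identify it with an apartment of the thick masure $\Delta$. The simple roots are linearly independent in $V^*$. The vectorial Weyl group $W^v$ is generated by the reflections $r_i(v)=v-\alpha_i(v)\alpha_i^\vee$. We write $\tau_v$ for the translation by $v$, and $c_\pm$ for the ideal chambers of $\A$ defined by the fundamental chamber and its negative. If $W^v$ is finite, we regard $\bd\Delta$ as two twinned copies of one spherical building. The sector with base point $x$ and direction $c$ is $Q_{x,c}$.

The group $G$ always acts by vectorially Weyl automorphisms. We need the following facts.

\begin{enumerate}
\item[(M1)] Two opposite ideal chambers lie at infinity of a unique apartment. If $c$ is at infinity of $A$ and $A'$, a unique Weyl isomorphism $A\to A'$ fixes the sector-germ $c$. It fixes $A\cap A'$ pointwise, and $\overline{Q_{x,c}}\subset A\cap A'$ for all $x\in A\cap A'$. (See \cite[Section 2.4]{CMR} and \cite[2.6]{Rou11}.)

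\item[(M2)] Let $\sigma,\sigma'$ be opposite ideal panels. The union $\Delta(\sigma,\sigma')$ of the apartments having both at infinity is a product $T\times\R^{\dim V-1}$, where $T$ is an $\R$-tree. The chambers containing $\sigma$ form a set $E$ of ends of $T$. These apartments correspond bijectively to the \emph{$E$-lines}, that is, the lines with both ends in $E$. Other $E$-lines branch off a given one exactly at the walls of its apartment parallel to $\sigma$. The map $x\mapsto germ(Q_{x,\sigma})$ identifies $T$ with the panel tree $\Delta(\sigma)$, which does not depend on $\sigma'$. (See \cite[Theorem 2.8 and Corollary 2.10]{CMR}.)

\item[(M3)] Let $\xi_d$ be the barycenter of an ideal chamber $d$, and let $x\in\Delta$. The sets $U_{x,r,d}=\{d' : [x,r]\subset[x,\xi_{d'})\}$, for $r\in(x,\xi_d)$, form a basis of neighborhoods of $d$ in the cone topology. Suppose that $c$ is opposite $d$ and that $x$ lies in their apartment. Then each $d'\in U_{x,r,d}$ is opposite $c$, and the apartment of $c$ and $d'$ contains $r$. (See \cite[Section 3.1]{CMR}.)

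\item[(M4)] If $c$ is at infinity of $\A$, each $g\in G_c$ agrees with a translation of $\A$ on a sector of direction $c$. This defines a homomorphism $G_c\to V$ with kernel $G_c^0$. (See \cite[Lemma 4.3]{CMR}.)

\item[(M5)] The group $G$ is strongly transitive on $\Delta$ if and only if, for every ideal chamber $c$, the group $G_c^0$ is transitive on the apartments having $c$ at infinity. In that case $G$ is strongly transitive on $\bd\Delta$ and satisfies (Top). (See \cite[Propositions 4.7 and 4.9]{CMR}.)
\end{enumerate}

Finally, $\Delta$ is \textbf{locally complete} if the following holds \cite[Definition 2.4]{CMR}. Let $(H_n)$ be an increasing sequence of half-apartments, and retract them onto an apartment $A\supset H_0$ from a chamber at infinity of $H_0$. If the images exhaust $A$, then $\bigcup H_n$ is an apartment.

\section{Stabilizers of half-apartments}\label{s:stab}

In Sections \ref{s:stab} and \ref{s:without} we assume that $G$ is strongly transitive on $\bd\Delta$. Then $G$ is transitive on apartments, and every $w\in W^v$ is the linear part of an element stabilizing $\A$. Let $Y\subset V$ be the group of vectors of the translations induced by $G$ on $\A$. It is $W^v$-invariant.

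A \textbf{chart} is a Weyl isomorphism $\phi$ from $\A$ onto an apartment. Choose $g\in G$ with $g\A=\phi(\A)$ and $gc_+=\phi(c_+)$. Then $g|_\A=\phi\circ\tau_v$ for some $v\in V$. The class
\[
F(\phi):=v+Y\in V/Y
\]
depends only on $\phi$. It vanishes exactly when $\phi$ is induced by an element of $G$.

Fix a real root $\alpha$. Let $\cA_\alpha$ be the set of apartments containing a half-apartment $\{\alpha\geq k\}$ of $\A$. For $A\in\cA_\alpha$, let $\phi_A\colon\A\to A$ be the chart fixing $A\cap\A$, and put $F(A)=F(\phi_A)$. Let $L_\alpha$ be the group of those $g\in G$ that agree with a translation $\tau_{b(g)}$ on some $\{\alpha\geq k\}$. Then $b$ is a homomorphism, $L_\alpha$ is transitive on $\cA_\alpha$, and
\begin{equation}\label{eq:equiv}
F(gA)=F(A)+b(g)\qquad(g\in L_\alpha,\ A\in\cA_\alpha).
\end{equation}
Put $\Gamma_\alpha=b(L_\alpha)$. We have $Y\subset\Gamma_\alpha$, $\Gamma_\alpha/Y=F(\cA_\alpha)$, and $w\Gamma_\alpha=\Gamma_{w\alpha}$ for $w\in W^v$.

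\begin{lemma}\label{lem:criterion}
The group $G$ is strongly transitive on $\Delta$ if and only if $\Gamma_{\alpha_i}=Y$ for all $i\in I$.
\end{lemma}

\begin{proof}
Necessity follows from (M5). Conversely, suppose the equalities hold. Then $\Gamma_\alpha=Y$ for all real roots. Hence, if two apartments share a half-apartment, an element of $G$ fixing it pointwise maps one to the other.

Let $A,A'$ have $c$ at infinity, and let $d'$ be opposite $c$ in $\bd A'$. We show that $A'\in G_c^0A$ by induction on the gallery distance from $\bd A$ to $d'$; compare \cite[Lemma 2.5]{KS}. If the distance is zero, then $A=A'$. Otherwise, let a minimal gallery from $\bd A$ to $d'$ leave $\bd A$ through a panel $\sigma$ and enter a chamber $d_1$. Let $\sigma'$ be opposite $\sigma$ in $\bd A$. In the tree of $\Delta(\sigma,\sigma')$, join $d_1$ to the end of $A$ on the side of $c$. This gives an apartment $A_1$ that has $d_1$ at infinity and shares with $A$ a half-apartment having $c$ at infinity. Thus $A_1\in G_c^0A$, and $\bd A_1$ is closer to $d'$. We conclude by (M5).
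\end{proof}

Choose opposite panels $\sigma,\sigma'$ at infinity of the wall $\ker\alpha$, and let $T,E$ be as in (M2). The stabilizer $L$ of $\sigma$ and $\sigma'$ in $G$ acts isometrically on $T$ and $2$-transitively on $E$. Write $(\omega,o)$ for the line of $\A$, where $\alpha\to+\infty$ towards $\omega$. Then $L_\omega=L_\alpha$. We identify $\cA_\alpha$ with $E\setminus\{\omega\}$, so that $o$ stands for $\A$.

Extend $\alpha$ to a Busemann function on $T$ centered at $\omega$, called the \emph{height}. For ends $x,x'\neq\omega$ of $T$, not necessarily in $E$, let $\ell(x,x')$ be the height at which $(\omega,x)$ and $(\omega,x')$ separate, with $\ell(x,x)=-\infty$. Then $\exp\ell$ is an ultrametric, and
\begin{equation}\label{eq:scale}
\ell(gx,gx')=\ell(x,x')+\alpha(b(g))\qquad(g\in L_\alpha).
\end{equation}

Suppose that $\alpha(Y)=0$. Then an element of $L$ fixing both ends of an $E$-line fixes that line pointwise. So all elements exchanging the two ends induce the same reflection of the line. We call its fixed point the \textbf{center} of the line. The center depends $L$-equivariantly on the line.

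\begin{lemma}\label{lem:tripod}
We have $\alpha(\Gamma_\alpha)\neq0$.
\end{lemma}

\begin{proof}
Otherwise $\alpha(Y)=0$ and $L_\omega$ preserves heights. Thus the centers of all $E$-lines with a given end lie on one horosphere about that end. Take distinct $x_1,x_2,x_3\in E$. Let $a_{ij}=-a_{ji}$ be the signed distance from their branch point to the center of $(x_i,x_j)$, counted positively towards $x_j$. Then $a_{ij}=a_{ik}$ for distinct $i,j,k$, so
\[
a_{12}=a_{13}=-a_{31}=-a_{32}=a_{23}=a_{21}=-a_{12}.
\]
Hence every branch point on an $E$-line is its center. This is absurd, since there are infinitely many walls in each direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
One direction is (M5). For the other, fix $\alpha$. By Lemma~\ref{lem:tripod}, the group $\Gamma_\alpha$ is generated by the $b(g)$ with $g\in L_\alpha$ and $\alpha(b(g))<0$. If such a $g$ stabilizes an apartment in $\cA_\alpha$, then $b(g)\in Y$ by \eqref{eq:equiv}. By Lemma~\ref{lem:criterion}, it is enough to find such an apartment.

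In case (a) we argue as in \cite[Lemma 2.1]{KS}. Let $H=\{\alpha\geq k\}$ be a half-apartment on which $g$ agrees with $\tau_{b(g)}$. The half-apartments $g^nH$ increase, and they retract onto $\{\alpha\geq k+n\alpha(b(g))\}$. Their union is therefore a $g$-invariant apartment in $\cA_\alpha$.

In case (b), let $\bT$ be the standard torus and $U_\alpha$ the root group. Since $U_\alpha$ is transitive on $\cA_\alpha$, we can write $g=tu$ with $t\in\bT(K)$ and $u\in U_\alpha$. As $\alpha(b(g))\neq0$, the character $\alpha$ does not take the value $1$ on $t$. So $g$ is conjugate to $t$ under $U_\alpha$, and it stabilizes an apartment in $U_\alpha\A$.
\end{proof}

Condition (Top) will be used only through the following lemma.

\begin{lemma}\label{lem:top}
Assume (Top). Let $\phi_n$ be charts fixing a common sector-germ $c$ of $\A$, such that each point of $\A$ lies in $\phi_n(\A)$ for all large $n$. If $F(\phi_n)$ does not depend on $n$, then it is zero.
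\end{lemma}

\begin{proof}
Let $d$ be opposite $c$ in $\bd\A$, and put $d_n=\phi_n(d)$. Take $x\in\A$ and $r\in(x,\xi_d)$. For large $n$ the chart $\phi_n$ fixes $\overline{Q_{r,c}}\supset[x,r]$, so $d_n\in U_{x,r,d}$. Thus $d_n\to d$.

Choose $g_n\in G$ with $g_n|_\A=\phi_n\circ\tau_v$, for the same $v$. Then $g_ng_1^{-1}\in G_c^0$, so all the $d_n$ lie in one $G_c^0$-orbit. By (Top), $ug_1d=d$ for some $u\in G_c^0$. The element $ug_1$ stabilizes $\A$ and induces $\tau_v$ on it. Hence $v\in Y$.
\end{proof}

The next statement is the contraction argument of \cite{CC,CMR}, applied to one root at a time.

\begin{proposition}\label{prop:translate}
Assume (Top). If $G$ translates along a component $J$, then $\Gamma_{\alpha_j}=Y$ for all $j\in J$.
\end{proposition}

\begin{proof}
If $y\in Y$ and $\alpha_i(y)\neq0$, then $y-r_iy$ is a nonzero multiple of $\alpha_i^\vee$ lying in $Y$. So $\alpha_j(Y)\neq0$ for all neighbors $j$ of $i$. By connectedness, this holds for all $j\in J$.

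Let $\alpha=\alpha_j$, and let $g\in G$ translate $\A$ by a vector $y$ with $\alpha(y)<0$. If $A\in\cA_\alpha$ contains $\{\alpha\geq k\}$, then $g^nA$ contains $\{\alpha\geq k+n\alpha(y)\}$. Moreover $F(g^nA)=F(A)$. Lemma~\ref{lem:top} gives $F(A)=0$.
\end{proof}

\section{Actions without translations along a component}\label{s:without}

In this section we assume in addition that $G$ satisfies (Top), and that $J$ is a component with $\alpha_j(Y)=0$ for all $j\in J$. The letters $\alpha,\beta$ denote roots $\pm\alpha_j$ with $j\in J$. They define linear forms on $V/Y$ in the obvious sense, and on
\[
\bar V:=V\Big/\bigcap_{j\in J}\ker\alpha_j .
\]

\subsection{A fixed end in each wall tree}

\begin{proposition}\label{prop:end}
The group $L$ fixes an end $\xi\notin E$ of $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tripod} there is $g\in L_\alpha$ with $\alpha(b(g))<0$. It is hyperbolic on $T$, with repelling end $\omega$ and some attracting end $\xi$. We use the ultrametric $\mathsf d=\exp\ell$.

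\emph{Step 1: centers are locally constant.} The group $L^0=\ker b$ is normal in $L_\alpha$ and acts isometrically for $\mathsf d$. Let $\Xi$ be the closure of $L^0\xi$. For $h\in L_\alpha$, write $hg^nh^{-1}=u_ng^n$ with $u_n\in L^0$. Then
\[
\mathsf d(h\xi,u_n\xi)=\mathsf d(u_ng^nh\xi,u_ng^n\xi)=\mathsf d(g^nh\xi,\xi)\longrightarrow0 .
\]
Hence $h\xi\in\Xi$, and $\Xi$ is $L_\alpha$-invariant.

Suppose that $o\in\Xi$. Then $go\in\Xi$ as well. The orbit closures of an isometric action form a partition, so there are $u_n\in L^0$ with $u_ngo\to o$. Since $F(u_ngo)=b(g)+Y$, Lemma~\ref{lem:top} gives $b(g)\in Y$. This contradicts $\alpha(Y)=0$. Thus $\delta:=\mathsf d(o,\Xi)>0$.

If $h\in L_\alpha$ and $\mathsf d(ho,o)<\delta$, then $\mathsf d(ho,\Xi)=\delta$. By \eqref{eq:scale} this forces $\alpha(b(h))=0$. So the centers of $(\omega,o)$ and $(\omega,ho)$ have the same height, and they coincide if the first lies on both lines. Fix $R>0$ large, and call the segment of radius $R$ about the center of an $E$-line its \emph{window}. By $2$-transitivity we have shown:
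\begin{quote}
$(\dagger)$ If two $E$-lines have a common end and the second contains the window of the first, then they have the same center.
\end{quote}

\emph{Step 2: $\xi$ is fixed.} Suppose that $\xi'\in L\xi$ is different from $\xi$. Let $S$ be the window of $(\omega,o)$. Since $g^{-n}\xi'\to\omega$, the line $(o,g^{-n}\xi')$ contains $S$ for some $n$. Apply an element of $L$ taking $g^{-n}\xi'$ to $\xi$. We obtain an $E$-line $(x,x')$ whose window $S'$ lies on $(x,\xi)$.

Now $y_m=g^mo$ tends to $\xi$, and the heights of the points of $g^mS$ tend to $-\infty$. So for large $m$ the $E$-line $(x,y_m)$ contains both $S'$ and the window $g^mS$ of $(\omega,y_m)$. By $(\dagger)$, its center is the midpoint of both segments. This is impossible for large $m$.

Hence $L$ fixes $\xi$. As $L$ is transitive on $E$, we have $\xi\notin E$.
\end{proof}

Put $k_\alpha=\ell(o,\xi)$ and $\ell_\alpha=\ell-k_\alpha$. The hyperplane $\alpha=k_\alpha$ is a wall, because $k_\alpha=\ell(o,g^mo)$ for large $m$. By \eqref{eq:equiv} and \eqref{eq:scale}, we have $\ell_\alpha(x,\xi)=\alpha F(x)$ for $x\in\cA_\alpha$. The ultrametric inequality gives:
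\begin{equation}\label{eq:rule}
\text{the maximum of }\ \ell_\alpha(o,x),\ 0,\ \alpha F(x)\ \text{ is attained at least twice.}
\end{equation}
For $R>0$ put
\[
N_\alpha(R)=\{F(x) : x\in\cA_\alpha,\ \ell_\alpha(o,x)\leq-R\}\subset V/Y .
\]
By \eqref{eq:rule}, $\alpha$ vanishes on $N_\alpha(R)$. So an element of $L_\alpha$ that moves $o$ within the ball $\ell_\alpha(o,\cdot)\leq-R$ is an isometry and stabilizes this ball. It follows that $N_\alpha(R)$ is a subgroup.

\subsection{Two-parameter families of apartments}

Call $(\alpha,\beta)$ \textbf{admissible} if it equals $(\alpha_i,-\alpha_j)$ or $(-\alpha_j,\alpha_i)$ for distinct $i,j\in J$. In a Kac--Moody group the corresponding root groups commute. The following lemma is a substitute for this fact in an arbitrary masure.

\begin{lemma}\label{lem:grid}
Let $(\alpha,\beta)$ be admissible. There are charts $\phi_{x,y}$, for $(x,y)\in\cA_\alpha\times\cA_\beta$, that fix a common sector-germ and satisfy $\phi_{x,o}=\phi_x$ and $\phi_{o,y}=\phi_y$. Writing $F(x,y)=F(\phi_{x,y})$, they have the following properties, and the same properties with the two variables exchanged.
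\begin{enumerate}[(1)]
\item The charts $\phi_{x,y}$ and $\phi_{x',y}$ agree on $\{\alpha\geq k_\alpha+\ell_\alpha(x,x')\}$.
\item We have $F(x',y)-F(x,y)\in\Gamma_\alpha/Y$, and the maximum of $\ell_\alpha(x,x')$, $\alpha F(x,y)$, $\alpha F(x',y)$ is attained at least twice.
\item For all $x,y$ and $R>0$,
\[
\{F(x',y)-F(x,y) : \ell_\alpha(x,x')\leq\alpha F(x,y)-R\}=N_\alpha(R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_i$ and $\beta=-\alpha_j$. By (M2), the map $x\mapsto\phi_x(c_-)$ identifies $\cA_\alpha$ with the set of chambers other than $r_ic_-$ on the $i$-panel $\sigma$ of $c_-$. Likewise, $y\mapsto\phi_y(c_+)$ identifies $\cA_\beta$ with the chambers other than $r_jc_+$ on the $j$-panel of $c_+$.

Since $x$ is opposite $c_+$, the codistance between $x$ and $y$ lies in $\{1,r_j\}$. Since $y$ is opposite $c_-$, it lies in $\{1,r_i\}$. Thus $x$ and $y$ are opposite, and they determine an apartment $A_{x,y}$. The only chamber on $\sigma$ that is not opposite $y$ is $r_ic_-$, so it is at infinity of $A_{x,y}$. The same holds for $r_jc_+$. By (M1), there is a chart $\phi_{x,y}\colon\A\to A_{x,y}$ fixing both these sector-germs.

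Fix $y$, and let $\sigma_y$ be its $i$-panel. The $A_{x,y}$ are exactly the apartments of $\Delta(\sigma,\sigma_y)$ whose lines have the end $r_ic_-$. Compose $\phi_{x,y}$ with the projection onto $\Delta(\sigma)$. The result parametrizes the line $(r_ic_-,x)$ by the value of $\alpha$, and this parametrization agrees with that of the line of $\A$ near $r_ic_-$. It therefore does not depend on $y$. Consequently
\[
A_{x,y}\cap A_{x',y}=\phi_{x,y}\bigl(\{\alpha\geq\ell(x,x')\}\bigr),
\]
since this holds for $y=o$. This gives (1).

Choose $g\in G$ with $g|_\A=\phi_{x,y}\circ\tau_v$. It maps $\cA_\alpha$ bijectively onto $\{A_{x',y} : x'\in\cA_\alpha\}$. If it maps $x''$ to $A_{x',y}$, then $g\circ\phi_{x''}=\phi_{x',y}\circ\tau_v$. Hence
\[
F(x',y)=F(x,y)+F(x''),\qquad \ell_\alpha(x,x')=\alpha F(x,y)+\ell_\alpha(o,x'').
\]
Now (2) follows from \eqref{eq:rule}, and (3) from the definition of $N_\alpha(R)$. The argument for the second variable is the same.
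\end{proof}

\begin{lemma}\label{lem:quadrant}
Let $(\alpha,\beta)$ be admissible. If some $\gamma\in\Gamma_\alpha$ satisfies $\alpha(\gamma)\leq0<\beta(\gamma)$, then $\alpha(\Gamma_\beta)=0$.
\end{lemma}

\begin{proof}
We work in $V/Y$ and put $N(R)=N_\alpha(R)+N_\beta(R)$. We first claim that $\bigcap_{R>0}N(R)=0$. Let $\eta$ lie in this intersection. Given $R$, write $\eta=\eta_1+\eta_2$ with $\eta_1\in N_\alpha(R)$ and $\eta_2\in N_\beta(R)$. Then $\beta(\eta_1)=\beta(\eta)$. Choose $x$ with $\ell_\alpha(o,x)\leq-R$ and $F(x,o)=\eta_1$. By Lemma~\ref{lem:grid}(3), there is $y$ with $\ell_\beta(o,y)\leq\beta(\eta)-R$ and $F(x,y)=\eta$. By Lemma~\ref{lem:grid}(1), the chart $\phi_{x,y}$ is the identity on
\[
\{\alpha\geq k_\alpha-R\}\cap\{\beta\geq k_\beta+\beta(\eta)-R\}.
\]
These sets exhaust $\A$ as $R\to\infty$, so $\eta=0$ by Lemma~\ref{lem:top}.

Now suppose that $\alpha(\Gamma_\beta)\neq0$, and fix $R$. Choose $y$ with $\alpha F(o,y)\geq R$. For $n\geq1$, choose $x_n$ with $F(x_n,o)=n\gamma$. By \eqref{eq:rule},
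\[
\ell_\alpha(o,x_n)\leq0\leq\alpha F(o,y)-R,
\]
so $F(x_n,y)-F(o,y)\in N_\alpha(R)$. For large $n$ we also have $\ell_\beta(o,y)\leq n\beta(\gamma)-R$, so $F(x_n,y)-n\gamma\in N_\beta(R)$. Thus $n\gamma-F(o,y)\in N(R)$ for all large $n$. Subtracting two consecutive terms gives $\gamma\in N(R)$. As $R$ was arbitrary, $\gamma$ is zero in $V/Y$. This contradicts $\beta(\gamma)>0$.
\end{proof}

\begin{lemma}\label{lem:line}
The image of $\Gamma_\alpha$ in $\bar V$ spans a line $\R v_\alpha$, where $\alpha(v_\alpha)=1$. Moreover $v_{-\alpha_i}=v_{\alpha_i}-\alpha_i^\vee$ in $\bar V$.
\end{lemma}

\begin{proof}
Let $V_\alpha$ be the span of this image. Since $V_{-\alpha_i}=r_iV_{\alpha_i}$, the space $Z=V_{\pm\alpha_i}\cap\ker\alpha_i$ does not depend on the sign. By Lemma~\ref{lem:tripod}, it suffices to prove that $Z=0$.

Let $j$ be a neighbor of $i$, and suppose that $\alpha_j(Z)\neq0$. The image of each of the groups $\Gamma_{\pm\alpha_i}$ under $(\alpha_i,\alpha_j)$ then spans $\R^2$, so it meets every open quadrant. Apply Lemma~\ref{lem:quadrant} to $(\alpha_i,-\alpha_j)$ and to $(-\alpha_i,\alpha_j)$. We find that $\alpha_i$ vanishes on both $\Gamma_{-\alpha_j}$ and $\Gamma_{\alpha_j}$. But if $\gamma\in\Gamma_{\alpha_j}$ and $\alpha_j(\gamma)\neq0$, then
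\[
\alpha_i(\gamma)-\alpha_i(r_j\gamma)=\alpha_j(\gamma)\,\alpha_i(\alpha_j^\vee)\neq0,
\]
a contradiction.

So any $j\in J$ with $\alpha_j(Z)\neq0$ is distinct from $i$ and not adjacent to it. Then $r_j\alpha_i=\alpha_i$, so $r_jZ=Z$ and $\alpha_j^\vee\in Z$. It follows that $\alpha_k(Z)\neq0$ for all neighbors $k$ of $j$. By connectedness we would get $\alpha_i(Z)\neq0$, which is false. Hence all the $\alpha_j$ vanish on $Z$, and $Z=0$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $(\alpha,\beta)$ be admissible, and put $P=\beta(v_\alpha)$ and $Q=\alpha(v_\beta)$. Either $P=Q=0$, or $P,Q>0$, $PQ=1$ and $v_\alpha=Pv_\beta$.
\end{lemma}

\begin{proof}
Write $\bar F$ for the image of $F$ in $\bar V$. Choose $x,y$ such that $k=\ell_\alpha(o,x)$ and $l=\ell_\beta(o,y)$ are positive. By thickness, $l$ can be taken arbitrarily large. By \eqref{eq:rule}, $\bar F(x,o)=kv_\alpha$ and $\bar F(o,y)=lv_\beta$.

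Assume that $l\neq kP$ and $k\neq lQ$. Lemma~\ref{lem:grid}(2) gives $\beta F(x,y)=\max(l,kP)$. Since $\bar F(x,y)-\bar F(x,o)\in\R v_\beta$, we get
\[
\bar F(x,y)=kv_\alpha+lv_\beta-\min(l,kP)\,v_\beta .
\]
Exchanging the variables and comparing the two results, we obtain
\[
\min(l,kP)\,v_\beta=\min(k,lQ)\,v_\alpha .
\]
Fix $k$ and let $l$ be large. If $Q>0$, the identity reads $Pv_\beta=v_\alpha$, and applying $\alpha$ gives $PQ=1$. If $Q\leq0$, it reads $kPv_\beta=lQv_\alpha$ for arbitrarily large $l$. Then $Q=0$ and $P=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\begin{proposition}\label{prop:exceptional}
Let $G$ be strongly transitive on $\bd\Delta$ and satisfy (Top). If $G$ does not translate along a component $J$, then $J$ is exceptional.
\end{proposition}

\begin{proof}
The results of Section~\ref{s:without} apply. For $i\in J$ put $u_i=v_{\alpha_i}$ and $w_i=v_{-\alpha_i}$. For $i\neq j$ put
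\[
P_{ij}=-\alpha_j(u_i),\qquad Q_{ij}=\alpha_i(w_j).
\]
By Lemma~\ref{lem:dichotomy}, either both numbers vanish, or both are positive, $P_{ij}Q_{ij}=1$ and $u_i=P_{ij}w_j$. In the second case we draw an arrow $i\to j$. Since $\alpha_i^\vee=u_i-w_i$ in $\bar V$, we have
\begin{equation}\label{eq:cartan}
-\alpha_j(\alpha_i^\vee)=P_{ij}+Q_{ji}.
\end{equation}
So $i$ and $j$ are neighbors exactly when there is an arrow between them. If there is exactly one arrow, then $\alpha_j(\alpha_i^\vee)\alpha_i(\alpha_j^\vee)=1$, and the edge is simple. If there are two, this product is $2+P_{ij}P_{ji}+(P_{ij}P_{ji})^{-1}\geq4$.

At most one arrow leaves each vertex. Indeed, if $i\to j$ and $j'\neq i,j$, then
\[
-P_{ij'}=\alpha_{j'}(u_i)=P_{ij}\,\alpha_{j'}(w_j)=P_{ij}Q_{j'j}\geq0 .
\]
This forces $P_{ij'}=0$ and $Q_{j'j}=0$. The second equality shows that at most one arrow enters each vertex.

As $J$ is connected, it is an oriented path or an oriented cycle. A path has type $A_n$. A cycle of length $n+1\geq3$ has type $A_n^{(1)}$. A cycle of length two has rank two and infinite Weyl group.

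Suppose finally that $\Delta$ is semi-discrete. For $\alpha=\pm\alpha_i$ there is $x\in\cA_\alpha$ with $\ell_\alpha(o,x)=1$, and then $\bar F(x)=v_\alpha$. Translations by elements of $\Gamma_\alpha$ permute the walls, so every $\alpha_j$ is integral on $v_\alpha$. Hence all nonzero $P_{ij}$ and $Q_{ij}$ equal $1$. By \eqref{eq:cartan}, a cycle of length two then has type $A_1^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By (M5), $G$ is strongly transitive on $\bd\Delta$ and satisfies (Top). By Lemmas~\ref{lem:criterion} and~\ref{lem:tripod}, $\alpha_i(Y)\neq0$ for all $i$. This gives (ii).

Assume (ii). By Proposition~\ref{prop:exceptional}, $G$ translates along every component. By Proposition~\ref{prop:translate}, $\Gamma_{\alpha_i}=Y$ for all $i$. Now Lemma~\ref{lem:criterion} gives (i).
\end{proof}

\section{Non-validity of the unconditional converse}\label{s:examples}

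We now prove Theorem~\ref{thm:sharp}. In view of Theorem~\ref{thm:complete}, we use fields that are not complete and groups that involve field automorphisms. Generators will be adjoined freely one at a time, in the spirit of the construction of sharply $2$-transitive groups by Rips, Segev and Tent \cite{RST}.

\subsection{Valued fields with many automorphisms}

Fix a prime $p$, and let $\Theta$ be the free group on $s_1,s_2,\dots$.

\begin{lemma}\label{lem:field}
Let $(n_\nu)$ be a nonempty countable family of integers. Let $\Theta$ act on the rational function field $\F_p(X_{\theta,\nu})$, $\theta\in\Theta$, by $\theta'X_{\theta,\nu}=X_{\theta'\theta,\nu}$. This field has a nontrivial $\Theta$-invariant valuation $v$ with values in $\Z$, residue field $\F_p$, and $v(X_{\theta,\nu})=n_\nu$.
\end{lemma}

\begin{proof}
Every finitely generated pro-$p$ group embeds in the Nottingham group \cite{Cam}. So we may regard $\Theta$ as a group of valuation-preserving automorphisms of $\hat K=\F_p((\varpi))$.

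Let $\theta_1,\dots,\theta_r\in\Theta$ be distinct and let $f$ be a nonzero polynomial over $\hat K$. We claim that $f(\theta_1z,\dots,\theta_rz)$ does not vanish for all $z$ in a ball. After a translation, the ball may be taken to be a nonzero ideal of $\F_p[[\varpi]]$. By Artin's theorem, algebraically dependent additive homomorphisms into an infinite field satisfy a nonzero additive polynomial \cite[VI, Theorem 12.1]{Lang}. We would thus have a nontrivial relation $\sum a_{ik}\theta_i(z)^{p^k}=0$ on this ideal. But the field embeddings $z\mapsto\theta_i(z)^{p^k}$ are distinct, since their effect on valuations determines $k$. Linear independence of characters excludes such a relation.

By Baire's theorem, for every countable subfield of $\hat K$ and every $n\in\Z$, there is $z$ of valuation $n$ whose $\Theta$-translates are algebraically independent over that subfield. Choose such elements $z_\nu$ successively and send $X_{\theta,\nu}$ to $\theta z_\nu$. The induced valuation is nontrivial, because the field is infinite and its residue field is finite.
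\end{proof}

Let $\bG$ be a split Kac--Moody group with linearly independent simple roots and standard torus $\bT$. Let $K$ be a field with value group $\Z$ and residue field $\F_p$, on which $\Theta$ acts preserving the valuation. By \cite{Rou16}, $\bG(K)$ has a thick, locally finite masure $\Delta$, whose boundary is the twin building of $\bG(K)$. An element of $\bT(K)$ translates $\A$ according to the valuations of its characters. The construction is natural in the valued field. Hence $\bG(K)\rtimes\Theta$ acts on $\Delta$ by vectorially Weyl automorphisms, and $\Theta$ fixes $\A$ pointwise.

\subsection{Proof of Theorem~\ref{thm:sharp}(a)}

Let the character lattice of $\bT$ be the root lattice. Then $\bT(K)=(K^*)^I$, and the cocharacter lattice is $P^\vee=\{v : \alpha_i(v)\in\Z\text{ for all }i\}$. Put $\Omega=W^v\ltimes3P^\vee$. We construct a group $G$, transitive on apartments, such that the stabilizer of $\A$ induces exactly $\Omega$.

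This will suffice. Such a group is strongly transitive on $\bd\Delta$ and contains strongly regular translations. It is not strongly transitive on $\Delta$: that would force $\alpha_i^\vee\in Y$, since $G$ would induce the reflections in all walls (see the proof of \cite[Proposition 4.9]{CMR}). But $\alpha_i(\alpha_i^\vee)=2\notin3\Z$.

\medskip\noindent\textbf{Construction.}
Let $K$ be generated over $\F_p$ by variables $X_{\theta,0}$ of valuation $1$ and $X_{\theta,j,i}$ of valuation $0$, where $\theta\in\Theta$, $j\geq1$ and $i\in I$. Such a valuation exists by Lemma~\ref{lem:field}. Call the second subscript the \emph{index}, and let $K_j$ be generated by the variables of index at most $j$. We think of the $X_{\theta,j,i}$ as attached to the edge $(\theta,\theta s_j)$ of the Cayley tree of $\Theta$. The element $t_j=(X_{1,j,i})_{i\in I}$ of $\bT(K)$ fixes $\A$ pointwise. An apartment is \emph{defined over} a subfield $K'$ if it lies in $\bG(K')\A$.

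We define elements
\[
\gamma_j=g_jt_js_j,\qquad g_j\in\bG(K_{j-1}),
\]
and let $G_j$ be the group generated by the $\gamma_k$ with $k\leq j$. First choose $g_1,\dots,g_r\in\bG(K_0)$ that stabilize $\A$ and induce generators of $\Omega$. Next, enumerate the countably many apartments. For $j>r$, choose $g_j$ so that $g_j\A$ is the first apartment defined over $K_{j-1}$ and not in $G_{j-1}\A$. If there is no such apartment, omit $\gamma_j$.

The group $G=\bigcup G_j$ is transitive on apartments. It is free on the $\gamma_j$, because they project to free generators of $\Theta$. It remains to prove that the stabilizer of $\A$ is $G_r$.

\begin{lemma}\label{lem:word}
Let $h=h'\gamma_jh''$ be a reduced word in the $\gamma_k^{\pm1}$, $k\leq j$. Let $\theta,\theta'$ be the images of $h,h'$ in $\Theta$. Let $K'$ be generated by all the variables except the $X_{\theta',j,i}$, $i\in I$. If $A$ is an apartment such that $\theta A$ and $hA$ are defined over $K'$, then $h''A=\A$.
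\end{lemma}

\begin{proof}
Moving the elements of $\Theta$ to the right, write $h=g'tg''\theta$, where $t=\theta'(t_j)$ and $g'\theta'=h'g_j$. A letter $\gamma_k^{\pm1}$ contributes variables of index less than $k$ and the variables of the edge that it traverses. A reduced word traverses no edge twice. Hence $g',g''\in\bG(K')$, and the apartments $B=g''\theta A$ and $tB=g'^{-1}hA$ are both defined over $K'$.

For $a\in\bT(K')$ there is a $K'$-automorphism of $K$ taking $t$ to $at$. It acts on the twin building and fixes every chamber of $\bd B$ and of $\bd(tB)$. So $atd=td$ for all chambers $d$ of $\bd B$. Thus $\bT(K')$ fixes every chamber of $\bd(tB)$.

Each Bruhat cell is a product of root groups, on which $\bT$ acts through roots. As $K'$ is infinite, the only chambers fixed by $\bT(K')$ are those of $\bd\A$. Therefore $tB=\A$, and $hA=g'\A=h'\gamma_j\A$.
\end{proof}

We deduce first that \emph{an apartment $A$ stabilized by a nontrivial $h\in G_j$ lies in $G_j\A$}. After conjugating and inverting, we may assume that $h=h_1\gamma_kh_2$ is cyclically reduced, with $k$ the largest index that occurs. Let $\theta,\theta_1$ be the images of $h,h_1$ in $\Theta$. The apartment $A$ is defined using variables whose first subscripts lie in a finite set $S$. For large $n$ we have $\theta^n\theta_1\notin S\cup\theta^{2n+1}S$. Lemma~\ref{lem:word}, applied to $h^{2n+1}=(h^nh_1)\gamma_k(h_2h^n)$, gives $h_2A=\A$.

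Now let $j>r$, and suppose that some $h\in G_j\setminus G_{j-1}$ stabilizes $\A$. Write it in reduced form as
\[
h=h_0\gamma_j^{\epsilon_1}h_1\cdots\gamma_j^{\epsilon_m}h_m,\qquad h_k\in G_{j-1},\quad\epsilon_k=\pm1,
\]
and put $B=g_j\A$. Apply the factors of $h$ to $\A$ from right to left. By Lemma~\ref{lem:word}, applied to $h$ and to $h^{-1}$, each letter $\gamma_j$ takes $\A$ to $B$, and each letter $\gamma_j^{-1}$ takes $B$ to $\A$. Since $B\notin G_{j-1}\A$, we must have $\epsilon_m=1$, $m\geq2$, $\epsilon_{m-1}=-1$ and $h_{m-1}B=B$. By the preceding paragraph $h_{m-1}=1$, so the word is not reduced. This contradiction shows that the stabilizer of $\A$ is $G_r$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(b)}

Fix $n\geq2$. We treat the types $A_{n-1}$ and $A_{n-1}^{(1)}$ together. Let $e_1,\dots,e_n$ be the standard basis of $K^n$.

\begin{lemma}\label{lem:norm}
There are a field $K$ as above, a subgroup $H\leq\GL_n(K)\rtimes\Theta$, and an $H$-invariant function $v\colon K^n\to\R\cup\{\infty\}$ with the following properties.
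\begin{enumerate}[(1)]
\item We have $v(\lambda x)=v(\lambda)+v(x)$, $v(x+y)\geq\min(v(x),v(y))$ and $v(e_a)=0$.
\item For each $g\in\GL_n(K)$, there are a diagonal matrix $t$ and $\theta\in\Theta$ with $gt\theta\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\F_p(X_{\theta,j,a})$, where $\theta\in\Theta$, $j\geq1$ and $1\leq a\leq n$. We do not choose a valuation yet. As before, $X_{\theta,j,a}$ is attached to the edge $(\theta,\theta s_j)$, which has index $j$.

Choose a sequence $(g_j)$ containing every element of $\GL_n(K)$, such that $g_j$ involves only variables $X_{\theta,k,a}$ with $k<j$ and $\theta\in\langle s_1,\dots,s_{j-1}\rangle$. This is possible by inserting identity matrices into an enumeration. Put $t_j=\mathrm{diag}(X_{1,j,a})$, and let $H$ be generated by the $g_jt_js_j$. Then (2) holds, and the projection $H\to\Theta$ is an isomorphism. Write $\theta\mapsto h_\theta$ for its inverse.

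The semilinear action of $H$ on $K^n$ extends to the field of fractions $M=K(e_1,\dots,e_n)$ of the symmetric algebra. Put $Z_{\theta,a}=h_\theta e_a$. Then
\begin{equation}\label{eq:Z}
Z_{\theta s_j,a}=X_{\theta,j,a}\sum_{b}\theta\bigl((g_j)_{ba}\bigr)Z_{\theta,b},
\end{equation}
and the sum is nonzero. We claim that the $Z_{\theta,a}$ are algebraically independent over $\F_p$ and generate $M$.

Call a finite subtree $S\ni1$ of the Cayley tree \emph{saturated} if, with each edge $(\theta,\theta s_j)$, it contains the edges of all variables occurring in $\theta(g_j)$. Those edges have index less than $j$, and they are joined to $\theta$ by edges of index less than $j$. Treating the indices in decreasing order, we can therefore enlarge any finite subtree to a saturated one. If $S$ is saturated, then
\[
\F_p\bigl(Z_{\theta,a} : \theta\text{ a vertex of }S\bigr)=\F_p\bigl(e_a,\ X_{\theta,j,a} : (\theta,\theta s_j)\text{ an edge of }S\bigr).
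\]
The inclusion $\subset$ follows from \eqref{eq:Z} by walking along $S$. The reverse inclusion follows from \eqref{eq:Z} by induction on the index. Both sides have the same number of generators, and those on the right are algebraically independent. The claim follows.

Since $h_{\theta'}Z_{\theta,a}=Z_{\theta'\theta,a}$, Lemma~\ref{lem:field} gives an $H$-invariant discrete valuation $v$ of $M$, with residue field $\F_p$ and $v(e_a)=0$. Its restriction to the infinite field $K$ is nontrivial and $\Theta$-invariant. Rescale it so that $v(K^*)=\Z$, and restrict it to $K^n\subset M$.
\end{proof}

In type $A_{n-1}$, put $\bG(K)=\mathcal G=\GL_n(K)$ and let $\ev$ be the identity map. In type $A_{n-1}^{(1)}$, take the loop group
\[
\bG(K)=\mathcal G\rtimes K^*,\qquad \mathcal G=\{g\in\GL_n(K[z,z^{-1}]) : \det g\in K^*\},
\]
where $K^*$ acts by rescaling $z$, and let $\ev\colon\mathcal G\to\GL_n(K)$ be evaluation at $z=1$. In both cases $\mathcal G$ is strongly transitive on $\bd\Delta$, and its stabilizer of $(c_+,c_-)$ consists of the constant diagonal matrices. Define
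\[
G=\{g\theta\in\mathcal G\rtimes\Theta : \ev(g)\theta\in H\}.
\]
By Lemma~\ref{lem:norm}(2), for each $g\in\mathcal G$ there are $t=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ and $\theta$ with $gt\theta\in G$. So $G$ is strongly transitive on $\bd\Delta$. Whenever $gt\theta\in G$, the invariance of $v$ gives
\begin{equation}\label{eq:val}
v(\lambda_a)=-v(\ev(g)e_a)\qquad(1\leq a\leq n).
\end{equation}
Taking $g=1$, we see that $Y=0$. By Lemmas~\ref{lem:criterion} and~\ref{lem:tripod}, $G$ is not strongly transitive on $\Delta$.

It remains to verify (Top). Let $\mathcal O$ be the valuation ring of $K$ and $\pi$ a uniformizer. Let $D$ consist of the identity and the diagonal matrices having one entry $\pi^{\pm1}$ and the others equal to $1$. Choose $r\in(0,\xi_{c_-})$ so far out that $\overline{Q_{r,c_+}}$ contains the finite set $D\cdot0\subset\A$.

Let $d\in U_{0,r,c_-}$. By (M3), $d=uc_-$ for some $u$ in the positive unipotent subgroup, and $r\in u\A$. By (M1), $u$ fixes $D\cdot0$. The fixer of $0$ in $\bG(K)$ is generated by $\bT(\mathcal O)$ and the root elements for $\pm\alpha_i$ with parameters in $\mathcal O$ \cite{Heb}. Hence $t^{-1}\ev(u)t$ has entries in $\mathcal O$ for every $t\in D$. Thus $\ev(u)$ is an integral matrix that is diagonal modulo $\pi$. As its determinant is $1$, its diagonal entries are units. Lemma~\ref{lem:norm}(1) now gives $v(\ev(u)e_a)=0$ for all $a$.

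By \eqref{eq:val}, an element $ut\theta\in G$ then agrees with $u$ on $\A$. It therefore lies in $G^0_{c_+}$ and maps $c_-$ to $d$. So the orbit $G^0_{c_+}c_-$ is a neighborhood of $c_-$. The group $G_{c_+}$ normalizes $G^0_{c_+}$ and acts transitively on $c_+^{op}$ by homeomorphisms. Hence all $G^0_{c_+}$-orbits in $c_+^{op}$ are open, and therefore closed. The same argument applies with the signs exchanged, and transitivity gives (Top) for all chambers. \qed

\end{document}
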